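\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{Universality of Planar Matching Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matchings of a graph are the faces of a simplicial complex, called its
matching complex. We prove that every finite simplicial complex, after enough
suspensions, is a wedge summand of the matching complex of a planar bipartite
graph of maximum degree three. A suspension of it is also a homotopy retract of
the matching complex of every sufficiently large three-dimensional grid.
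In particular, every finite abelian group is a direct summand of the homology
of matching complexes in both families.
\end{abstract}

\section{Introduction}

For a graph $G$, the matching complex $M(G)$ has as its faces the sets of
pairwise disjoint edges of $G$. Its homotopy type is known for few families of
graphs, and for the sparse ones the answers have been simple.

Marietti and Testa \cite{MT} show that the matching complex of a forest is
contractible or a wedge of spheres. Matsushita \cite{Mat} proves the same for
$2\times n$ grids, and Goyal, Shukla and Singh \cite{GSS} conjecture it for all
rectangular grids; see \cite{CSS} for recent work on three rows. Bayer,
Jeli\'c Milutinovi\'c and Vega \cite{BJV} prove it for outerplanar graphs. They
conjecture that it holds for every planar graph, and they ask which properties
of a graph produce torsion. Torsion is known to occur for dense graphs. Bouc
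\cite{Bouc} and Shareshian and Wachs \cite{SW} find $3$-torsion for complete and
complete bipartite graphs, and Jonsson \cite{JonT} detects elements of order
$5$, $7$, $11$ and $13$ for complete graphs by computer. On the other hand, Ai
and Shi \cite{AS} prove that for each $i$ a single positive integer annihilates
the torsion of $H_i(M(G);\Z)$ for all graphs $G$.

Bayer, Goeckner and Jeli\'c Milutinovi\'c \cite{BGJ} raise the general problem
of deciding which complexes arise as matching complexes. They solve it for
homology manifolds, where outside of dimension two the connected examples are
spheres and balls. We take up the problem for homotopy types. We show that once
suspensions and wedge summands are allowed, every finite complex arises, even
from a planar graph. Independence complexes of bipartite graphs \cite{NR,JonB}
and of planar graphs (Skwarski; see \cite{Bar}) are known to realize all finite
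complexes up to suspension. Those constructions use induced copies of
$K_{1,3}$, which line graphs do not have. Our main task is to imitate the center
of a $K_{1,3}$ by matchings in a planar graph.

In Section~\ref{prelim} we collect some operations on graphs and set up a way
to glue matching complexes along vertices. In Section~\ref{three} we give the
key construction, a planar graph on $17$ vertices that can stand in for an edge
with three endpoints. In Section~\ref{planar} we prove the main result,
Theorem~\ref{main}: for every finite complex $\Delta$ there is a planar
bipartite graph $H$ of maximum degree three with
\[
M(H)\simeq \Sigma^j\Delta\vee R
\]
for some $j$ and some complex $R$. So the conjecture of \cite{BJV} is false, and
planar graphs produce torsion of every order. In Section~\ref{grids} we show
that no special design is needed in three dimensions: every large grid
$P_m\square P_n\square P_k$ has a suspension of $\Delta$ as a homotopy retract
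of its matching complex (Theorem~\ref{gridthm}).

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and complexes are finite. The path and cycle on
$n$ vertices are $P_n$ and $C_n$, and $\square$ is the Cartesian product.
Homology is reduced, with integer coefficients. We write $\Sigma^j$ for $j$-fold
suspension, and ``a suspension'' means $\Sigma^j$ for some $j\ge0$. A space $X$
is a \emph{homotopy retract} of $Y$ if there are maps $X\to Y\to X$ whose
composite is homotopic to the identity.

\subsection{Operations on graphs}

The \emph{independence complex} $\Ind(L)$ consists of the independent vertex
sets of $L$. Thus $M(G)$ is the independence complex of the line graph of $G$.
Nothing in this subsection is new.

\begin{lemma}[Star Cluster Lemma, Barmak {\cite[Section 3]{Bar}}]\label{star}
Let $v$ be a nonisolated vertex of $L$ that lies in no triangle. Let $K$ consist
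of the independent sets $\sigma$ that avoid $v$ and its neighbors, and such that
$\sigma\cup\{w\}$ is independent for some neighbor $w$ of $v$. Then
$\Ind(L)\simeq\Sigma K$.
\end{lemma}

The next lemma combines results of Csorba \cite{Cso}, Skwarski, and Barmak
\cite{Bar}. We include the short proof.

\begin{lemma}\label{planarind}
For every nonempty simplicial complex $\Delta$ there is a connected planar graph
$L$, with all degrees in $\{1,2,3\}$, such that a suspension of $\Delta$ is a
homotopy retract of $\Ind(L)$.
\end{lemma}

\begin{proof}
Take the incomparability graph of the nonempty faces of $\Delta$, and add a
vertex adjacent to all others. This graph is connected. Its independence complex
is the barycentric subdivision of $\Delta$ together with an isolated point,
which retracts onto $\Delta$.

Each of the following operations suspends the independence complex once. In each
case, apply Lemma~\ref{star} at $v$; the complex $K$ is isomorphic to the old
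independence complex.
\begin{enumerate}
\item Subdivide an edge with three new vertices, of which $v$ is the middle one.
\item Delete two disjoint edges $p_1p_3$ and $p_2p_4$. Add vertices
$v,m_1,\dots,m_4$, and join $m_i$ to $v$, $p_i$ and $p_{i+1}$ (indices modulo
$4$). Here we use that a set misses some pair $\{p_i,p_{i+1}\}$ exactly when it
contains neither $\{p_1,p_3\}$ nor $\{p_2,p_4\}$.
\item Replace a vertex $s$ by a path $s',v,w,s''$, and divide the edges at $s$
between $s'$ and $s''$. In $K$ the vertex $s''$ plays the role of $s$.
\end{enumerate}
Draw the graph in general position. Use (1) until crossing edges have distinct
endpoints and no edge has two crossings. Remove each crossing by (2), placing
$v$ at the crossing and the $m_i$ in the four angles. Then reduce the degrees by
(3), always giving $s'$ two consecutive edges.
\end{proof}

\begin{lemma}[Subdivision Lemma]\label{subdiv}
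Each of the following operations changes $M(G)$ into $\Sigma M(G)$, up to
homotopy.
\begin{enumerate}
\item Replace an edge by a path of length four.
\item Replace a vertex $s$ by a path of length three, and divide the edges at
$s$ in any way between the two ends of the path.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{star} to the new line graph, with $v$ the second edge of the
path. In (1), the faces of $K$ cannot both contain the fourth edge and cover the
first vertex of the path. In (2), they cannot cover both ends of the path. In
either case $K\cong M(G)$.
\end{proof}

\subsection{Labeled complexes}

To glue two graphs along some vertices, we must remember which of those vertices
a matching covers.

\begin{definition}
Let $T$ be a finite set. A \emph{labeled complex} is a pointed CW complex $X$ in
which each cell other than the basepoint has a subset of $T$ as its label. We
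require that for each $S\subseteq T$, the basepoint and the cells with labels
contained in $S$ form a subcomplex $X(S)$. A \emph{labeled map} $X\to Y$ is a
pointed map that takes $X(S)$ into $Y(S)$ for all $S$. We call $X$ a
\emph{labeled retract} of $Y$ if there are labeled maps $X\to Y\to X$ whose
composite is homotopic to the identity through labeled maps.
\end{definition}

We write $X(a,u)$ for $X(\{a,u\})$, and so on. Suspensions of labeled complexes
are reduced. The \emph{product} of labeled complexes is
\[
X\cdot Y=\bigcup_{S\cap S'=\varnothing}X(S)\wedge Y(S')\ \subseteq\ X\wedge Y,
\]
where a product of two cells is labeled by the union of their labels. This
product is associative and commutative, and
$(\Sigma X)\cdot Y=\Sigma(X\cdot Y)$. Smash products of labeled maps and of
labeled homotopies restrict to it, which gives the following.

\begin{lemma}[Product Lemma]\label{product}
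If $X_i$ is a labeled retract of $Y_i$ for $1\le i\le n$, then $X_1\cdots X_n$
is a labeled retract of $Y_1\cdots Y_n$.
\end{lemma}

For $S\subseteq T$, let $I_S$ be the interval $[0,1]$ with basepoint $1$, with
the vertex $0$ labeled $\varnothing$ and the open edge labeled $S$.

For a graph $G$, let $\hM(G)$ be the space of points of $[0,1]^{E(G)}$ whose
support is a matching, with all points that have a coordinate equal to $1$
collapsed to the basepoint. This is a cone on $M(G)$ modulo its base, so
$\hM(G)\simeq\Sigma M(G)$. It has one cell of dimension $|\sigma|$ for each
matching $\sigma$, including the empty one. Given a set $T$ of vertices, called
\emph{terminals}, we label this cell by the set of terminals that $\sigma$
covers. For example, a single edge $ab$ with both ends terminals gives
$I_{\{a,b\}}$. If $G_1$ and $G_2$ have no common edge and all their common
vertices are terminals, then
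\begin{equation}\label{glue}
\hM(G_1\cup G_2)=\hM(G_1)\cdot\hM(G_2).
\end{equation}

We use the same notions for chain complexes of finitely generated free abelian
groups with labeled bases. The \emph{$S$-layer} of such a complex $C$ is $C(S)$
modulo the sum of the $C(S')$ with $S'\subsetneq S$. A labeled chain map is an
\emph{equivalence} if it induces an isomorphism on the homology of every layer.
By the five lemma it then does so on every $C(S)$. The $S$-layer of a product is
the direct sum, over $S=S_1\sqcup S_2$, of the tensor products of the $S_1$- and
$S_2$-layers of the factors. By the K\"unneth theorem, a product of equivalences
is therefore an equivalence.

In the chain complex of $\hM(G)$ we write a matching as a product of
anticommuting edges of degree one. The boundary is the graded derivation with
$\partial e=1$ for every edge $e$.

\section{An edge with three endpoints}\label{three}

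An edge that covered three terminals $a,b,c$ at once would have the labeled
complex $I_{\{a,b,c\}}$. This section answers the following question.
\begin{quote}
Can the matchings of a planar graph imitate such an edge?
\end{quote}
They cannot do so exactly, even if the graph is not planar.

\begin{proposition}\label{noexact}
There is no graph $G$ with terminals $a,b,c$ such that a suspension of $\hM(G)$
is labeled homotopy equivalent to a suspension of $I_{\{a,b,c\}}$.
\end{proposition}

\begin{proof}
Let $\mu(G)=\sum_\sigma(-1)^{|\sigma|}$, summed over all matchings. This is the
reduced Euler characteristic of $\hM(G)$, and also the value at $1$ of the
matching polynomial. By an identity of Heilmann and Lieb \cite{HL}, every graph
$F$ with distinct vertices $a,b$ satisfies
\[
\mu(F-a)\mu(F-b)-\mu(F)\mu(F-a-b)=\sum_P\mu(F-V(P))^2,
\]
where $P$ runs over the paths from $a$ to $b$. For $G$ as in the statement,
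$\mu(G)=0$, and $\mu(G-S)$ has the same value $\varepsilon=\pm1$ for all
nonempty $S\subseteq\{a,b,c\}$. Form $F$ by attaching two pendant edges at $c$.
Then $\mu(F-S)=\mu(G-S)-2\mu(G-S-c)$ for $S\subseteq\{a,b\}$. The left side of
the identity is $\varepsilon^2-2\varepsilon^2<0$, a contradiction.
\end{proof}

We show that they can do so up to a retract. The graph is built in three steps,
shown in Figure~\ref{fig}.
\begin{itemize}
\item Let $\Gamma$ be the graph with edges $ox,oy,oz,px,py$ (the banner graph of
\cite{BGJ}). The graph $D$ is obtained by adding vertices $a,u,w$ and edges
$ap,ux,uz,wy,wz$.
\item The graph $N$ is the union of two copies of $D$ that share only $u$ and
$w$. In the second copy, the vertex $a$ is called $v$.
\item The graph $\Lambda$ is obtained from $N$ by adding vertices $b,q,c$ and
edges $e_1=ub$, $e_2=bq$, $e_3=qv$, $e_4=vc$.
\end{itemize}
Note that $\Lambda$ is planar, with $a,b,c$ on the outer face.

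\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
 vx/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\node[vx,label=above left:$u$] (u) at (0,1) {};
\node[vx,label=below:$w$] (w) at (0,-1) {};
\node[vx,label=right:$z$] (z) at (-1,0) {};
\node[vx,label=left:$o$] (o) at (-2,0) {};
\node[vx,label=above:$x$] (x) at (-2.5,1) {};
\node[vx,label=below:$y$] (y) at (-2.5,-1) {};
\node[vx,label=below:$p$] (p) at (-3.5,0) {};
\node[vx,label=below:$a$] (a) at (-4.5,0) {};
\node[vx] (Z) at (1,0) {};
\node[vx] (O) at (2,0) {};
\node[vx] (X) at (2.5,1) {};
\node[vx] (Y) at (2.5,-1) {};
\node[vx] (P) at (3.5,0) {};
\node[vx,label=below:$v$] (v) at (4.5,0) {};
\node[vx,label=above:$b$] (b) at (1.5,2) {};
\node[vx,label=above:$q$] (q) at (4.5,2) {};
\node[vx,label=below:$c$] (c) at (5.7,0) {};
\draw (u)--(x)--(p)--(y)--(w)--(z)--(u) (x)--(o)--(y) (o)--(z) (p)--(a);
\draw (u)--(X)--(P)--(Y)--(w)--(Z)--(u) (X)--(O)--(Y) (O)--(Z) (P)--(v);
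\draw (u)--node[above left]{$e_1$}(b)--node[above]{$e_2$}(q)
 --node[right]{$e_3$}(v)--node[above]{$e_4$}(c);
\end{tikzpicture}
\caption{The graph $\Lambda$. Deleting $b,q,c$ leaves $N$, whose left half is
$D$.\label{fig}}
\end{figure}

Let $A\cong\Z^2$ be the group of integer combinations of $ox,oy,oz$ with
coefficient sum zero. Any two of
\[
\alpha_x=oy-oz,\qquad \alpha_y=oz-ox,\qquad \alpha_z=ox-oy
\]
form a basis. Define an automorphism $\theta$ of $A$ by
$\theta\alpha_x=-\alpha_z$ and $\theta\alpha_z=-\alpha_y$.

Let $\mathcal D$ be the following labeled chain complex. It has copies $[a]A$,
$[u]A$, $[w]A$ of $A$ in degree two, and copies $[a,u]A$, $[a,w]A$, $[u,w]A$ in
degree three. The brackets give the labels, and
\begin{equation}\label{model}
\begin{aligned}
\partial[a,u]\alpha&=[u]\alpha-[a]\alpha,\\
\partial[a,w]\alpha&=[w]\alpha-[a]\alpha,\\
\partial[u,w]\alpha&=[u]\alpha-[w]\theta\alpha .
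\end{aligned}
\end{equation}

\begin{lemma}\label{Dlemma}
Let $C$ be the chain complex of $\hM(D)$, with terminals $a,u,w$. There are
equivalences $C\to C/C(\varnothing)\leftarrow\mathcal D$.
\end{lemma}

\begin{proof}
The complex $M(\Gamma)$ is the path $ox,py,oz,px,oy$. So $C(\varnothing)$ is
acyclic, and the quotient map is an equivalence.

The $S$-layer of $C$ has one direct summand for each way of matching $S$ into
$\Gamma$. That summand is, up to a shift, the chain complex of the part of
$\Gamma$ left uncovered. The table lists all cases with $S\ne\varnothing$,
ignoring isolated vertices.
\begin{center}
\begin{tabular}{c|c|c}
\emph{Edges covering $S$}&\emph{Rest of $\Gamma$}&\emph{Basis of homology}\\
\hline
$ap$&$K_{1,3}$&$\alpha_x,\alpha_z$\\
$ux$&path $z,o,y,p$&$\alpha_x$\\
$wy$&path $z,o,x,p$&$\alpha_y$\\
$uz$ or $wz$&cycle $o,x,p,y$&$\alpha_z$\\
$ap\cdot ux$&path $y,o,z$&$\alpha_x$\\
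$ap\cdot wy$&path $x,o,z$&$\alpha_y$\\
$ap\cdot uz$ or $ap\cdot wz$&path $x,o,y$&$\alpha_z$\\
$ux\cdot wz$&path $o,y,p$&$oy-py$\\
$uz\cdot wy$&path $o,x,p$&$ox-px$\\
$ux\cdot wy$, or any three edges&one edge&none
\end{tabular}
\end{center}
Define a map $\mathcal D\to C/C(\varnothing)$ by
\begin{gather*}
[u]\alpha_x=ux\cdot\alpha_x,\qquad [u]\alpha_z=uz\cdot\alpha_z,\\
[w]\alpha_y=wy\cdot\alpha_y,\qquad [w]\alpha_z=wz\cdot\alpha_z,\\
[a]\alpha=ap\cdot\alpha,\qquad [a,u]\alpha=ap\cdot[u]\alpha,\qquad
[a,w]\alpha=ap\cdot[w]\alpha,\\
[u,w]\alpha_x=-ux\cdot wz\cdot(oy-py)+ux\cdot py\cdot oz-wz\cdot py\cdot ox,\\
[u,w]\alpha_z=-uz\cdot wy\cdot(ox-px)+uz\cdot px\cdot oy-wy\cdot px\cdot oz.
\end{gather*}
Modulo $C(\varnothing)$, the chains of degree two are cycles, and the first two
equations of \eqref{model} hold by the derivation rule. For the third,
\begin{align*}
\partial[u,w]\alpha_x
&=(ux-wz)\cdot(oy-py)+ux\cdot(py-oz)-wz\cdot(py-ox)\\
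&=ux\cdot\alpha_x+wz\cdot\alpha_z,\\
\partial[u,w]\alpha_z
&=(uz-wy)\cdot(ox-px)+uz\cdot(px-oy)-wy\cdot(px-oz)\\
&=uz\cdot\alpha_z+wy\cdot\alpha_y,
\end{align*}
as required. So we have a labeled chain map. By the table it takes a basis of
each layer of $\mathcal D$ to a basis of the homology of the same layer of
$C/C(\varnothing)$.
\end{proof}

Thus $D$ behaves like the boundary of a triangle with twisted coefficients. The
next lemma uses the fact that the twist $\theta$ is not a scalar modulo any
prime.

\begin{lemma}\label{Nlemma}
Let $X=\Sigma^2\hM(N)$, with terminals $a,u,v$, and let $Y=X(a,u)\cup X(a,v)$.
There are pointed maps $f\colon S^6\to X(u)$ and
$\varphi\colon Y/X(\varnothing)\to S^6$ such that
\begin{enumerate}
\item $f$ is null-homotopic in $X(u,v)$;
\item $f$ is homotopic in $X(a,u)$ to a map into $X(a)$;
\item the composite $S^6\to X(u)\to Y/X(\varnothing)\to S^6$ has degree one.
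\end{enumerate}
\end{lemma}

\begin{proof}
Regard $w$ as a terminal for the moment. By \eqref{glue} and
Lemma~\ref{Dlemma}, the homology of $X(S)$ is that of
$(\mathcal D\cdot\mathcal D')(S\cup\{w\})$ shifted up by two, compatibly with
inclusions. Here $\mathcal D'$ is $\mathcal D$ with $v$ in place of $a$.

Put $B=A\otimes A$. In degree four, $\mathcal D\cdot\mathcal D'$ has one copy
$(i,j)B=[i]A\otimes[j]A$ of $B$ for each $i\in\{a,u,w\}$ and $j\in\{v,u,w\}$
with $i\ne j$. Generators of degree five use three labels. Those of degree six
use all four, so they do not occur when $|S|\le2$. Hence $X(\varnothing)$ is
acyclic, $X(a)$ has homology $(a,w)B$, and $X(u)$ has homology
$(u,w)B\oplus(w,u)B$. For $|S|=2$, the generators of degree five give exactly
the following relations, for $\beta\in B$.

\smallskip
\textbf{Case I.} $S=\{a,u\}$. The relations are
\[
(u,w)\beta\sim(a,w)\beta,\qquad
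(w,u)\beta\sim(a,u)\beta\sim(a,w)(1\otimes\theta)\beta.
\]

\textbf{Case II.} $S=\{u,v\}$. The relations are
\[
(u,w)\beta\sim(u,v)\beta\sim(w,v)(\theta\otimes1)\beta
\sim(w,u)(\theta\otimes1)\beta.
\]

\textbf{Case III.} $S=\{a,v\}$. The relations are
\[
(a,w)\beta\sim(a,v)\beta\sim(w,v)\beta.
\]

In each case the copies of $B$ are identified by isomorphisms along a path, so
the homology is a single copy of $B$. Moreover, $X(a)\to X(a,u)$ and
$X(a)\to X(a,v)$ are homology isomorphisms. Since $X(a,u)\cap X(a,v)=X(a)$, so
is $X(a)\to Y/X(\varnothing)$. All the spaces just considered are double
suspensions with free homology concentrated in degree six. They are therefore
homotopy equivalent to wedges of $6$-spheres, and $\pi_6=H_6$ for each of them.

Take $\beta=\alpha_x\otimes\alpha_x$, and let $f$ represent the class
\[
(u,w)\beta-(w,u)(\theta\otimes1)\beta\in H_6(X(u)).
\]
Case II gives (1), and Case I gives (2). By Case I, the image of this class in
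$H_6(Y/X(\varnothing))=(a,w)B$ is
\[
\beta-(\theta\otimes\theta)\beta
=\alpha_x\otimes\alpha_x-\alpha_z\otimes\alpha_z .
\]
As $\alpha_x,\alpha_z$ is a basis of $A$, some homomorphism $B\to\Z$ sends this
element to $1$. Every such homomorphism is induced by a map from the wedge of
spheres to $S^6$, and this gives $\varphi$.
\end{proof}

\begin{theorem}\label{gadget}
With terminals $a,b,c$, the complex $\Sigma^7I_{\{a,b,c\}}$ is a labeled retract
of $\Sigma^2\hM(\Lambda)$.
\end{theorem}

\begin{proof}
Let $Z=\Sigma^2\hM(\Lambda)$ and $Z'=Z(a,b)\cup Z(a,c)\cup Z(b,c)$. The complex
$\Sigma^7I_{\{a,b,c\}}$ is an $8$-ball with its boundary $S^7$ labeled
$\varnothing$ and its interior labeled $\{a,b,c\}$. It suffices to find pointed
maps
\[
g\colon S^7\to Z(\varnothing),\qquad h\colon Z'\to S^7
\]
such that $g$ is null-homotopic in $Z$ and $hg$ has degree one. Indeed, $g$ then
extends to a labeled map from the ball to $Z$. Since the ball is contractible,
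$h$ extends to a labeled map from $Z$ to the ball. The composite has degree one
on $S^7$, so it is homotopic to the identity as a pointed map of pairs.

Let $X,Y,f,\varphi$ be as in Lemma~\ref{Nlemma}. A point of $Z$ has the form
$(\xi,t_1,t_2,t_3,t_4)$, where $\xi\in X$ and $t_i$ is the coordinate of $e_i$.
The conditions on such a point are
\begin{gather*}
t_1t_2=t_2t_3=t_3t_4=0,\\
t_1>0\ \Rightarrow\ \xi\in X(a,v),\qquad
t_3+t_4>0\ \Rightarrow\ \xi\in X(a,u).
\end{gather*}
It is the basepoint if $\xi$ is the basepoint or some $t_i=1$. We identify $X$
with the subspace where all $t_i=0$.

\emph{The map $h$.} Define $\pi\colon Z'\to\Sigma(Y/X(\varnothing))$ by
\[
\pi(\xi,t_1,t_2,t_3,t_4)=(\xi,\max(t_1,t_3)),
\]
which is the basepoint when the maximum is $0$ or $1$. If the maximum is
positive, then $\xi\in Y$. We must check that points with $t_2=1$ or $t_4=1$ go
to the basepoint. If $t_2>0$, then $t_1=t_3=0$. If $t_4>0$, then $t_3=0$, and we
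need only consider $t_1>0$. Such a point lies in a cell whose matching contains
$e_1$ and $e_4$. These edges cover $u,b,v,c$, and since the cell is in $Z'$, the
matching misses $a$. Hence $\xi\in X(\varnothing)$. So $\pi$ is well defined,
and it is continuous on each closed cell. Put $h=(\Sigma\varphi)\circ\pi$.

\emph{The map $g$.} Write $S^7$ as the union of two reduced cones on $S^6$. On
the first cone put $g(s,t)=(f(s),0,0,t,0)$. On the second use a null-homotopy of
$f$ in $X(u,v)$. The image lies in $Z(\varnothing)$. The map $\pi g$ collapses
the second cone and is then the suspension of $S^6\to Y/X(\varnothing)$. By
Lemma~\ref{Nlemma}(3), $hg$ has degree one.

It remains to contract $g$ in $Z$. The points $(\xi,0,t_2,0,0)$ form a cone on
all of $X$. Inside this cone we can move the second half of $g$, relative to its
boundary, to the map $(s,t)\mapsto(f(s),0,t,0,0)$. The resulting formulas for
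both halves define a map into $Z$ for every pointed map $f$ into $X(a,u)$. By
Lemma~\ref{Nlemma}(2), we may thus move $f$ into $X(a)$. Now the image of $g$
lies in $X(a)\wedge\hM(P_5)\subseteq Z$, where $P_5$ is the path with edges
$e_1,\dots,e_4$. This subspace is contractible, because $M(P_5)$ is the path
$e_2,e_4,e_1,e_3$.
\end{proof}

\section{Planar graphs}\label{planar}

We now turn to the main question.
\begin{quote}
Which complexes occur, up to suspension, as wedge summands of matching complexes
of planar graphs?
\end{quote}
First we move an arbitrary planar graph into a lattice. A \emph{block} of the
square lattice $\Z^2$ is a set $\{2i,2i+1\}\times\{2j,2j+1\}$. The condition on
blocks below is needed only in Section~\ref{grids}.

\begin{lemma}\label{lattice}
Let $G$ be a connected planar graph with at least one edge, and let $\ell\ge1$.
There is a connected induced subgraph $H$ of the square lattice, with degrees at
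most three and no cycle shorter than $\ell$, such that
$M(H)\simeq\Sigma^jM(G)$ for some $j\ge\ell$. Each block is either disjoint from
$H$ or meets it in two adjacent vertices. Apart from this last condition, the
same holds for the hexagonal lattice.
\end{lemma}

\begin{proof}
Every planar graph has a visibility representation \cite{RT,TT}. This means that
its vertices are disjoint horizontal segments $[l,r]\times\{h\}$, and each edge
is a vertical segment $\{s\}\times[h,h']$ that joins the segments of its
endpoints and meets no other horizontal segment. We take all coordinates to be
integer multiples of $\ell$.

In the square lattice, replace a vertex by the path of three straight parts
\[
(12r+3,12h),\quad(12l-5,12h),\quad(12l-5,12h+5),\quad(12r+3,12h+5).
\]
Replace an edge by the vertical path from $(12s,12h+5)$ to $(12s,12h')$. The
union $H$ is an induced subgraph with degrees at most three. Its vertices fall
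into straight runs: the vertical part of a vertex path, the rest of each
horizontal part, and the interior of an edge path. Each run goes from an even
coordinate up to an odd one, and no block meets two runs. This gives the
condition on blocks.

Realize the hexagonal lattice on $\Z^2$, with all horizontal edges and with the
edges from $(i,j)$ to $(i,j+1)$ for $i+j$ even. Replace a vertex by the
horizontal path from $(6l,6h)$ to $(6r+3,6h)$. Replace an edge by the path from
$(6s,6h)$ to $(6s+3,6h')$ whose interior uses columns $6s,6s+1$ in rows
$6h+1,6h+2$, columns $6s,\dots,6s+3$ in row $6h+3$, and columns $6s+2,6s+3$ in
the remaining rows. Again the union is induced.

The edge paths have length $12(h'-h)-5$ in the first construction and
$12(h'-h)+1$ in the second. Both are congruent to $1$ modulo $3$. Along a vertex
path, the distances between the ends and the attachment points are all divisible
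by $3$. So $H$ is obtained from $G$ by the operations of Lemma~\ref{subdiv}.
Since $h'-h\ge\ell$, at least $\ell$ operations are used, and every cycle has
length at least $\ell$.
\end{proof}

\begin{theorem}\label{main}
For every nonempty finite simplicial complex $\Delta$ there are a connected
planar bipartite graph $H$ with degrees at most three, an integer $j$, and a
finite complex $R$ such that
\[
M(H)\simeq\Sigma^j\Delta\vee R.
\]
The graph $H$ can be chosen to have arbitrarily large girth, and to be an
induced subgraph of the square lattice or of the hexagonal lattice.
\end{theorem}

\begin{proof}
Let $L$ be a plane graph given by Lemma~\ref{planarind}. Put $T=E(L)$, and for
each vertex $s$ let $T_s$ be the set of edges at $s$. A set of vertices is
independent exactly when the corresponding sets $T_s$ are pairwise disjoint.
Hence the product $\prod_s I_{T_s}$ is a cone on $\Ind(L)$ modulo its base, and
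\[
\prod_{s\in V(L)}I_{T_s}\simeq\Sigma\Ind(L).
\]

Regard each element of $T$ as a point in the middle of its edge. For each $s$,
draw a graph $G_s$ with terminal set $T_s$ in a thin disk around the half-edges
at $s$. If $|T_s|\le2$, let $G_s$ be a single edge with $|T_s|$ of its ends as
terminals, so that $\hM(G_s)=I_{T_s}$. If $|T_s|=3$, let $G_s$ be a copy of
$\Lambda$. Two of these graphs share at most one vertex, and it is a terminal.
Their union $G$ is simple, connected and planar.

Let $r$ be the number of vertices of degree three in $L$. By
Theorem~\ref{gadget}, Lemma~\ref{product} and \eqref{glue}, the complex
$\Sigma^{7r}\prod_sI_{T_s}$ is a labeled retract of $\Sigma^{2r}\hM(G)$.
Forgetting the labels, we see that a suspension $U$ of $\Delta$ is a homotopy
retract of $V=\Sigma^{2r+1}M(G)$.

Let $Q$ be the mapping cone of $U\to V$. For $i\ge2$, the sum of the suspended
retraction and the suspended map $V\to Q$ is a map
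$\Sigma^iV\to\Sigma^iU\vee\Sigma^iQ$. It is a homology isomorphism of simply
connected complexes, and so a homotopy equivalence. Now apply
Lemma~\ref{lattice} to $G$ with any $\ell\ge2r+3$.
\end{proof}

\begin{corollary}\label{torsion}
Every finitely generated abelian group is a direct summand of a homology group
of $M(H)$ for some planar bipartite graph $H$ with degrees at most three. In
particular, the matching complex of a planar graph need not be contractible or
homotopy equivalent to a wedge of spheres.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to a complex $\Delta$ whose first homology is the given
group.
\end{proof}

The suspensions cannot be dropped. By the theorem of Ai and Shi \cite{AS} stated
in the introduction, only finitely many primes occur as torsion in each degree.
So $j$ cannot be bounded even over $2$-dimensional complexes $\Delta$.

\section{Three-dimensional grids}\label{grids}

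The graph in Theorem~\ref{main} depends on $\Delta$. Here we ask the following.
\begin{quote}
Does one familiar family of graphs account for all complexes?
\end{quote}
Our tool is to pair a sphere in the matching complex with one of its facets.
Adamaszek \cite{Ada} uses this idea with crosspolytopes to split spheres off
independence complexes of lattices. We need a version relative to a subgraph,
and one sphere that is not a crosspolytope.

\begin{definition}
A \emph{piece} is a graph with a chosen matching, of one of two kinds:
a $P_3$ with one of its edges, or a $C_8$ with three disjoint edges whose two
uncovered vertices are at distance three on the cycle. We call the second kind a
\emph{ring}.
\end{definition}

\begin{lemma}[Tiling Lemma]\label{tiling}
Let $H$ be an induced subgraph of $G$. Choose vertex-disjoint pieces, not
necessarily induced, in $G-V(H)$, and let $\sigma$ be the union of their
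matchings. Call a vertex \emph{free} if it is neither in $H$ nor covered by
$\sigma$. If no free vertex is adjacent to another free vertex or to a vertex of
$H$, then $\Sigma^{|\sigma|}M(H)$ is a homotopy retract of $M(G)$.
\end{lemma}

\begin{proof}
The matching complex of each piece contains a simplicial sphere that has the
chosen matching as a facet. For $P_3$ this is $M(P_3)=S^0$. For $C_8$, number
the edges modulo $8$. The eight triangles $\{i,i+3,i+5\}$ include the chosen
matching. They form an annulus bounded by the cycles $0,2,4,6$ and $1,3,5,7$.
Each of these cycles spans a simplex of $M(C_8)$, so we can fill it with two
triangles and obtain a $2$-sphere.

The join of all these spheres is a sphere $S$ with facet $\sigma$, and
$S*M(H)\cong\Sigma^{|\sigma|}M(H)$ is a subcomplex of $M(G)$. By hypothesis, the
link of $\sigma$ in $M(G)$ is $M(H)$. So collapsing all faces that do not
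contain $\sigma$ gives the same quotient for $S*M(H)$ as for $M(G)$. In $S*M(H)$
the collapsed subcomplex is $(S\setminus\{\sigma\})*M(H)$, which is
contractible. Thus the inclusion of $S*M(H)$ in $M(G)$, followed by the quotient
map, is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{gridthm}
For every nonempty finite simplicial complex $\Delta$ there is an $n_0$ with the
following property. If $m,n\ge n_0$, and $k=8$ or $k\ge14$, then a suspension of
$\Delta$ is a homotopy retract of $M(P_m\square P_n\square P_k)$.
\end{theorem}

\begin{proof}
Take $H$ in the square lattice from the proof of Theorem~\ref{main}. For large
$m$ and $n$ we can place it in the \emph{base}
$\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, at distance at least two from the
boundary, so that it satisfies the condition on blocks of Lemma~\ref{lattice}.
Color the base properly in black and white. Over each base vertex is a
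\emph{column} with heights $0,\dots,k-1$. We put $H$ at height $0$ and choose
pieces for Lemma~\ref{tiling}. There are two standard ways to place them.
\begin{itemize}
\item Over an edge of the base, the heights $j,\dots,j+3$ form a $2\times4$
grid. Its boundary cycle is a ring, with free vertices at height $j+1$ in the
black column and $j+3$ in the white column.
\item In one column, the heights $j,j+1,j+2$ form a $P_3$. Its free vertex is at
height $j$ if the column is black and $j+2$ if it is white.
\end{itemize}
Write $k=8+4s+3t$ with $s,t\ge0$.

\smallskip
\textbf{Case I.} $mn$ is even. Match the vertices within each block so that
those of $H$ are matched to each other. If a row or column of the base is left
over, it has even length and we match it too. Over the edges of this perfect
matching, fill the heights up to $7$ as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
\emph{Edge}&\emph{Pieces}&\emph{Free, black}&\emph{Free, white}\\ \hline
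outside $H$&rings on $0$--$3$ and $4$--$7$&$1,5$&$3,7$\\
in $H$&ring on $1$--$4$, two paths on $5$--$7$&$2,5$&$4,7$
\end{tabular}
\end{center}
Above these place $s$ full layers of rings and then $t$ full layers of paths.

No height is free in both a black and a white column, so no two free vertices
are horizontally adjacent. No column has two consecutive free heights. There is
no free vertex at height $0$, and none at height $1$ over $H$. So
Lemma~\ref{tiling} applies.

\smallskip
\textbf{Case II.} $m$ and $n$ are odd. The base vertices outside the complete
blocks form a path with an odd number of vertices. Let $q_1,\dots,q_5$ be the
first five, choose the colors so that $q_1$ is white, and match the rest of the
path. Proceed as in Case I over all matched edges, and in the $t$ layers of
paths over all vertices.

It remains to fill $s+2$ layers of height four over $q_1,\dots,q_5$. In the
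first of them, put a $P_3$ and one further free vertex over $q_1$, and put rings
over $q_2q_3$ and $q_4q_5$. Choose their matchings so that the free heights,
measured from the bottom of the layer, are
\[
\begin{array}{c|c|c|c|c}
q_1&q_2&q_3&q_4&q_5\\ \hline
0,3&1&3&0&2
\end{array}
\]
In the following layers alternate between the mirror image of this pattern,
$q_i\leftrightarrow q_{6-i}$, and the pattern itself.

Within one pattern no two free vertices are adjacent. The neighboring columns
carry standard rings, with black free height $1$ and white free height $3$. No
white $q_i$ is free at height $1$ and no black $q_i$ at height $3$. Finally, the
top of the pattern is free only over the white vertices $q_1,q_3$. The bottom of
the mirror image is free only over $q_2,q_5$, and the bottom of a layer of paths
only over black vertices. The same holds with the two patterns exchanged. So
Lemma~\ref{tiling} applies again.

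\smallskip
In both cases a suspension of $M(H)$, and hence a suspension of $\Delta$, is a
homotopy retract of $M(P_m\square P_n\square P_k)$.
\end{proof}

Thus any given finite abelian group is a direct summand of a homology group of
$M(P_n\square P_n\square P_n)$ for all large $n$.

\section{Further areas of research}

We have shown that every finite complex is, up to suspension, a wedge summand of
a planar matching complex. We have no control over the other summand $R$, and we
do not know whether it can be removed. Is some suspension of every finite
complex homotopy equivalent to a matching complex? Proposition~\ref{noexact}
shows that this cannot be proved by replacing $\Lambda$ with an exact imitation
of an edge with three endpoints.

Theorem~\ref{main} applies to induced subgraphs of planar lattices, but we have
not proved the analogue of Theorem~\ref{gridthm} for the full rectangles
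$P_m\square P_n$, or for full hexagonal regions of the hexagonal lattice. Our
tiling uses the third dimension to reach the bounded faces of $H$, and a planar
argument would have to fill those faces from within.

Finally, one could ask whether every finite complex occurs, up to suspension, as
a homotopy retract of $M(K_n)$ or of a chessboard complex. Lemma~\ref{tiling}
cannot decide this, since links in these complexes are again matching complexes
of complete or complete bipartite graphs.

\end{document}
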